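\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{note}[definition]{Note}

\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{\bf The Lusztig automorphism of a generalized\\ $q$-Onsager algebra, for arbitrary $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger expanded the Lusztig automorphism $L$ of the $q$-Onsager algebra as a terminating sum of quantum adjoints, for $q$ not a root of unity. We extend this expansion to the generalized $q$-Onsager algebra of any symmetrizable Cartan matrix, over any field, and we find the exact range of $q$ in which it holds. The expansion holds whenever $L$ exists, and $L$ exists if and only if the order of $q^2$ exceeds an explicit bound. For the $q$-Onsager algebra the condition is that $q^6\ne1$ and $q^8\ne1$. We also determine the fixed points of $L$. At a root of unity in characteristic zero, we factor $L$ into a finite sum of quantum adjoints and a series built from one derivation.
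\end{abstract}

\section{Introduction}

Let $\F$ be a field of any characteristic, and let $0\ne q\in\F$. Roots of unity are allowed. Let $N\in\{1,2,\ldots,\infty\}$ be the multiplicative order of $q^2$, and write
\[
\{n\}=q^n-q^{-n},\qquad\qquad \{k\}!=\{1\}\{2\}\cdots\{k\}.
\]
Thus $\{k\}!\neq0$ exactly when $k<N$. All algebras are associative and unital, and $\mathbb N=\{0,1,2,\ldots\}$.

\begin{definition}\rm
The {\it $q$-Onsager algebra} $\cO_q$ has generators $A,B$ and relations
\begin{align*}
A^3B-[3]A^2BA+[3]ABA^2-BA^3&=\{2\}^2(BA-AB),\\
B^3A-[3]B^2AB+[3]BAB^2-AB^3&=\{2\}^2(AB-BA),
\end{align*}
where $[3]=q^2+1+q^{-2}$.
\end{definition}

For generic $q$, Baseilhac and Kolb \cite{BK} constructed the {\it Lusztig automorphism} $L$ of $\cO_q$, given by
\begin{equation}\label{eq:L}
L(A)=A,\qquad L(B)=B+\frac{qA^2B-(q+q^{-1})ABA+q^{-1}BA^2}{\{1\}\{2\}}.
\end{equation}
Assuming $N=\infty$, Terwilliger \cite[Theorem 2.1]{T} wrote $L^{\pm1}$ on all of $\cO_q$ as sums of quantum adjoints of $A$. The $n$th term has denominator $\{2n\}!$. So at a root of unity almost all the terms are undefined, although \eqref{eq:L} requires only $q^4\ne1$.

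Here is some further background. There is a generalized $q$-Onsager algebra, or split $\imath$quantum group, for each symmetrizable Cartan matrix \cite{BB,Kolb}. Its defining relations were made explicit in \cite{CLW,CKY}. For generic $q$, the analogues of $L$ were constructed by Lu and Wang \cite{LW} using Hall algebras, and by Wang and Zhang \cite{WZ1} and Zhang \cite{Z} using quasi $K$-matrices. Wang and Zhang \cite{WZ2} gave formulas on integrable modules and on the integral form of the modified algebra. In finite type, Song and Zhang \cite{SZ} studied the symmetries at roots of unity, on the specialization of an integral form of the generic algebra. We work instead with the algebra given by generators and relations at the chosen value of $q$. The distinction matters, as it does for the quantum Serre relations at small roots of unity \cite{Le}.

In this paper we (i) extend Terwilliger's formulas to every symmetrizable Cartan matrix; (ii) find exactly the $q$ for which $L$ exists, and prove the formulas for all such $q$; (iii) determine the fixed points of the powers of $L$; (iv) give a formula for $L$ at a root of unity, in characteristic zero, that has no vanishing denominators.

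\section{Statement of the main result}

Extending $\F$ if necessary, fix a square root $q^{1/2}\in\F$. For $\cO_q$ the statements in this section involve only integer powers of $q$, and they hold over the original field.

Given an element $A$ of an algebra, let $x$ and $y$ act on that algebra by $X\mapsto AX$ and $X\mapsto XA$, respectively. The quantum adjoint of $A$ is ${\rm ad}_rA=q^rx-q^{-r}y$, where $2r\in\mathbb Z$.

\begin{definition}\rm
Define $P_k\in\F[x,y]$ by $P_0=1$, $P_1=x-y$ and
\[
P_{k+1}=P_{k-1}\bigl(({\rm ad}_{k/2}A)({\rm ad}_{-k/2}A)+\{k\}^2\bigr)\qquad(k\ge1).
\]
Put $s_0=s'_0=1$, and for $1\le k<N$ put
\[
s_k=\frac{P_{k-1}\,{\rm ad}_{k/2}A}{\{k\}!},\qquad\qquad
s'_k=(-1)^k\,\frac{P_{k-1}\,{\rm ad}_{-k/2}A}{\{k\}!}.
\]
\end{definition}

Products like $P_k$ occur in the work of Baseilhac and Vu \cite{BV}. In our notation, \cite[Theorem 2.1]{T} says that $L=\sum_ns_{2n}$ and $L^{-1}=\sum_ns'_{2n}$ on $\cO_q$ when $N=\infty$. We next give a meaning to the terms with $k\ge N$.

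\begin{definition}\label{def:F}\rm
Let $J$ be a set, and for $j\in J$ let $m_j$ be an integer with $0\le m_j<N$. Let $\cF$ be the algebra with generators $A$, $B_j$ $(j\in J)$ and relations $P_{m_j+1}(x,y)B_j=0$. It is graded by parity, with $A$ even and $B_j$ of the same parity as $m_j$. A {\it normal word} is a product
\[
A^{e_1}B_{j_1}\cdots A^{e_s}B_{j_s}A^n\qquad(s,n\in\mathbb N,\quad 0\le e_r\le m_{j_r}).
\]
\end{definition}

\begin{definition}\label{def:S}\rm
For $k\in\mathbb N$ we define a linear map $S_k$ on $\cF$. Let $X$ be a normal word. If $X$ and $k$ have opposite parity, put $S_k(X)=0$. Otherwise replace $q^{1/2}$ by an indeterminate $t$, expand $s_k(x,y)X$ in normal words, and then set $t=q^{1/2}$. The result is $S_k(X)$. Define $S'_k$ in the same way from $s'_k$.
\end{definition}

In Section 4 we show that the normal words form a basis of $\cF$, and that the coefficients above have no pole at $t=q^{1/2}$. For $k<N$, the map $S_k$ is simply $s_k(x,y)$ on the elements of parity $k$. We say that a linear map on $\cF$ {\it acts on} a quotient $\cF/\cI$ whenever it leaves $\cI$ invariant.

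\begin{definition}\label{def:O}\rm
Let $(C_{ij})$ be a generalized Cartan matrix indexed by a finite set $I=\{0\}\sqcup J$ with $J\ne\emptyset$. Put $m_{ij}=-C_{ij}$, so that $m_{ii}=-2$. Choose nonzero $q_i\in\F$ such that $q_0=q$ and $q_i^{m_{ij}}=q_j^{m_{ji}}$ for $i,j\in I$. The {\it generalized $q$-Onsager algebra} $\cO$ has generators $B_i$ $(i\in I)$ and relations $R_{ij}=0$ $(i\ne j)$. Here
\[
R_{ij}=P_{m_{ij}+1}(x,y)B_j,\qquad\text{formed with $B_i,q_i$ in place of $A,q$.}
\]
Put $A=B_0$ and $m_j=m_{0j}$. For $j\in J$ and $l\in I\setminus\{j\}$ put
\[
M_{jl}=(m_{jl}+1)m_{0j}+m_{0l},
\]
and let $M$ be the largest of these integers.
\end{definition}

Any node can serve as the node $0$. When discussing $\cO$ we always assume that $N>m_j$ for $j\in J$. This is just the condition that the denominators in \eqref{eq:Lgen} below are nonzero. The algebra $\cO$ is then a quotient of $\cF$.

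\begin{theorem}\label{thm:main}
The following {\rm (i)--(iii)} are equivalent:
\begin{enumerate}
\item[\rm(i)] there is an algebra endomorphism $L$ of $\cO$ such that
\begin{equation}\label{eq:Lgen}
L(A)=A,\qquad L(B_j)=\sum_{\substack{0\le k\le m_j\\ m_j-k\ {\rm even}}}s_k(x,y)B_j\qquad(j\in J);
\end{equation}
\item[\rm(ii)] the maps $S_k,S'_k$ act on $\cO$ for all $k\in\mathbb N$;
\item[\rm(iii)] $N>M$.
\end{enumerate}
If these conditions hold, then $L$ is an automorphism and
\begin{equation}\label{eq:main}
L=\sum_{k=0}^\infty S_k,\qquad\qquad L^{-1}=\sum_{k=0}^\infty S'_k .
\end{equation}
At each element of $\cO$ only finitely many terms are nonzero.
\end{theorem}

For $I=\{0,1\}$, $m_{01}=m_{10}=2$ and $q_1=q$ we have $\cO=\cO_q$ and $M=4$, and \eqref{eq:Lgen} becomes \eqref{eq:L}. This gives the first corollary below, whose case $N=\infty$ is \cite[Theorem 2.1]{T}.

\begin{corollary}\label{cor:Oq}
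Assume $q^4\ne1$. Then \eqref{eq:L} defines an endomorphism of $\cO_q$ if and only if $q^6\ne1$ and $q^8\ne1$. In that case $L$ is an automorphism and \eqref{eq:main} holds.
\end{corollary}

\begin{corollary}\label{cor:fix}
Assume $N>M$. Let $X\in\cO$ and $0\ne n\in\mathbb Z$. Then $L^n(X)=X$ if and only if $S_k(X)=0$ for all $k\ge1$. For $N=\infty$ this holds if and only if $X$ commutes with $A$.
\end{corollary}

The last assertion includes the converse of \cite[Corollary 2.2]{T}. At a root of unity $L$ need not fix the elements that commute with $A$; see Example \ref{ex:fail}.

Our method is to embed $\cF$ in a $\mathbb Z$-graded algebra in which $A=w+w^{-1}$ and every $S_k$ is diagonal. It is modelled on \cite[Section 8]{T}, where $L$ is diagonalized on finite-dimensional modules.

\section{Some scalar identities}

For $m\in\mathbb N$ put $\Omega_m=\{m,m-2,\ldots,-m\}$, and put $\Omega_m=\emptyset$ for $m<0$. Let $w$ be an indeterminate and define $\theta_\lambda=q^\lambda w+q^{-\lambda}w^{-1}$ for $\lambda\in\mathbb Z$. If $\lambda-\mu$ is even, then
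\begin{equation}\label{eq:theta}
\theta_\lambda-\theta_\mu=\{(\lambda-\mu)/2\}\bigl(q^{(\lambda+\mu)/2}w-q^{-(\lambda+\mu)/2}w^{-1}\bigr).
\end{equation}
In particular, the $\theta_\lambda$ with $\lambda\in\Omega_m$ are distinct when $m<N$. Let $\bar P_k$ be the homogeneous part of $P_k$ of degree $k$.

\begin{lemma}\label{lem:P}
For $m\ge-1$,
\[
P_{m+1}(x,\theta_0)=\prod_{\mu\in\Omega_m}(x-\theta_\mu),\qquad\quad
\bar P_{m+1}(x,y)=\prod_{\mu\in\Omega_m}(x-q^\mu y).
\]
Each monomial in $P_k$ has degree in $\{k,k-2,\ldots\}$, and $P_k$ is unchanged when $q$ is inverted.
\end{lemma}
\begin{proof}
The quadratic factor in the recursion for $P_{k+1}$ is $(x-q^ky)(x-q^{-k}y)+\{k\}^2$. At $y=\theta_0$ it equals $(x-\theta_k)(x-\theta_{-k})$.
\end{proof}

For $n\in\mathbb Z$ and $k\in\mathbb N$, the Gaussian coefficient $\qb nk=\{n\}\cdots\{n-k+1\}/\{k\}!$ is a Laurent polynomial in $q$ with integer coefficients, so it has a value at every $q$. It vanishes for $0\le n<k$. We set $\qb nk=0$ for $k<0$.

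\begin{definition}\rm
Let $k\in\mathbb N$ and $\lambda\in\mathbb Z$. If $\lambda-k$ is odd, put $\sigma_k(\lambda,z)=0$. Suppose that $\lambda-k$ is even, and let $n=(\lambda+k)/2$. Put $\sigma_0(\lambda,z)=1$, and for $k\ge1$ put
\[
\sigma_k(\lambda,z)=\pi_k(z)\left(\qb nk z-\qb{n-1}kz^{-1}\right),\qquad
\pi_k(z)=\prod_{\mu\in\Omega_{k-2}}(q^{\mu/2}z-q^{-\mu/2}z^{-1}).
\]
\end{definition}

\begin{lemma}\label{lem:eig}
Let $0\le k<N$, let $\lambda-k$ be even, and put $z=q^{\lambda/2}w$. Then
\[
s_k(\theta_\lambda,\theta_0)=\sigma_k(\lambda,z),\qquad\qquad s'_k(\theta_\lambda,\theta_0)=\sigma_k(\lambda,z^{-1}).
\]
\end{lemma}
\begin{proof}
We may assume $k\ge1$. Let $n=(\lambda+k)/2$. By \eqref{eq:theta} and Lemma \ref{lem:P},
\[
P_{k-1}(\theta_\lambda,\theta_0)=\{n-1\}\{n-2\}\cdots\{n-k+1\}\,\pi_k(z).
\]
Combine this with $\pi_k(z^{-1})=(-1)^{k-1}\pi_k(z)$ and
\begin{align*}
q^{k/2}\theta_\lambda-q^{-k/2}\theta_0&=\{n\}z-\{n-k\}z^{-1},\\
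q^{-k/2}\theta_\lambda-q^{k/2}\theta_0&=\{n-k\}z-\{n\}z^{-1}.\qedhere
\end{align*}
\end{proof}

The next result holds for every $q$, including $q^{1/2}=1$. For $N=\infty$ and $\lambda$ even it is essentially \cite[Theorem 8.7]{T}.

\begin{proposition}\label{prop:sum}
Let $\lambda\in\mathbb Z$. Then $\sigma_k(\lambda,z)=0$ for $k>|\lambda|$, and
\[
\sum_{k=0}^\infty\sigma_k(\lambda,z)=z^\lambda .
\]
\end{proposition}
\begin{proof}
We need only consider $k\equiv\lambda\pmod 2$. Put $n=(\lambda+k)/2$. If $k>|\lambda|$, then $1\le n<k$, so $\sigma_k(\lambda,z)=0$.

Call the sum $F_\lambda$. We have $F_0=1$ and $F_1=z$, so it suffices to show that $z^2F_\lambda=F_{\lambda+2}$ for all $\lambda\in\mathbb Z$. For $k\ge1$ put $e_k=\pi_kz$ and $f_k=\pi_kz^{-1}$. Since $\pi_{k+2}=\pi_k\,(z^2+z^{-2}-q^k-q^{-k})$, we have
\[
z^2=1+e_2,\qquad z^2f_k=e_k,\qquad z^2e_k=e_{k+2}+(q^k+q^{-k})e_k-f_k .
\]
Expand $z^2F_\lambda$ by these rules. The coefficients of $1$ and $f_k$ are the same as in $F_{\lambda+2}$. The coefficients of $e_k$ agree provided that
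\begin{equation}\label{eq:pas}
\qb{n+1}k+\qb{n-1}k-(q^k+q^{-k})\qb nk=\qb{n-1}{k-2}.
\end{equation}
Use the Pascal rules $\qb{n+1}k=q^{\pm k}\qb nk+q^{\mp(n+1-k)}\qb n{k-1}$. Two applications with the upper signs turn the left side of \eqref{eq:pas} into $q^{k-n-1}\qb n{k-1}-q^{-n}\qb{n-1}{k-1}$. One application with the lower signs turns this into $\qb{n-1}{k-2}$.
\end{proof}

\section{The algebra $\cP$}

In this section and the next, $\cF$ is any algebra as in Definition \ref{def:F}.

\begin{definition}\rm
Let $\cP$ be the algebra generated by an invertible element $w$, its inverse, and elements $u_{j,\lambda}$ $(j\in J,\ \lambda\in\Omega_{m_j})$, subject to $wu_{j,\lambda}=q^\lambda u_{j,\lambda}w$. Grade $\cP$ by {\it weight}, where $w$ has weight $0$ and $u_{j,\lambda}$ has weight $\lambda$.
\end{definition}

The words in the $u_{j,\lambda}$ form a basis of $\cP$ as a right $\F[w^{\pm1}]$-module. Take $A=w+w^{-1}$ in $\cP$. For $X$ of weight $\lambda$ and $f\in\F[x,y]$ we have
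\begin{equation}\label{eq:diag}
f(x,y)X=Xf(\theta_\lambda,\theta_0).
\end{equation}

\begin{lemma}\label{lem:emb}
The normal words form a basis of $\cF$. There is an injective homomorphism $\cF\to\cP$ with $A\mapsto w+w^{-1}$ and $B_j\mapsto\sum_\lambda u_{j,\lambda}$. It induces a bijection
\[
\cF\otimes_{\F[A]}\F(w)\to\cP\otimes_{\F[w^{\pm1}]}\F(w).
\]
\end{lemma}
\begin{proof}
The homomorphism exists by \eqref{eq:diag} and Lemma \ref{lem:P}. Each $P_{m+1}$ is monic in $x$ of degree $m+1$. So, working from left to right, we can rewrite any word as a combination of normal words of no greater length.

Fix $j_1,\ldots,j_s$. The image of $A^{e_1}B_{j_1}\cdots A^{e_s}B_{j_s}$ is
\[
\sum_{\lambda_1,\ldots,\lambda_s}u_{j_1,\lambda_1}\cdots u_{j_s,\lambda_s}\prod_{r=1}^s\theta_{\lambda_r+\cdots+\lambda_s}^{\,e_r}.
\]
The coefficients form a square matrix indexed by the sequences $(e_r)$ and $(\lambda_r)$. All the assertions follow once this matrix is shown to be nonsingular over $\F(w)$. Suppose that $\sum_ec_e\prod_r\theta^{e_r}_{\lambda_r+\cdots+\lambda_s}=0$ for all $(\lambda_r)$. As $\lambda_1$ varies, $\theta_{\lambda_1+\cdots+\lambda_s}$ takes $m_{j_1}+1$ distinct values, by \eqref{eq:theta} and $m_{j_1}<N$. By the Vandermonde determinant, for each fixed $e_1$ the corresponding sum with $r\ge2$ vanishes. Induction on $s$ gives $c_e=0$ for all $e$.
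\end{proof}

From now on we regard $\cF$ as a subalgebra of $\cP$. The {\it degree} of an element of $\cF$ is the greatest length of a normal word that occurs in it. Define linear maps on $\cP$ by
\begin{equation}\label{eq:SP}
S_k(X)=X\sigma_k(\lambda,q^{\lambda/2}w),\qquad S'_k(X)=X\sigma_k(\lambda,q^{-\lambda/2}w^{-1})
\end{equation}
for $X$ of weight $\lambda$.

\begin{proposition}\label{prop:reg}
The coefficients in Definition \ref{def:S} have no pole at $t=q^{1/2}$. The maps defined there are the restrictions to $\cF$ of the maps \eqref{eq:SP}, and they raise degree by at most $k$.
\end{proposition}
\begin{proof}
Let $X$ be a normal word of parity $k$. Work over $\F(t)$ with $t$ in place of $q^{1/2}$, and let $Y=s_k(x,y)X$. By \eqref{eq:diag} and Lemma \ref{lem:eig}, the element $Y$ is given by \eqref{eq:SP}. So its coefficients in $\cP$ are Laurent polynomials in $t$.

Suppose that its coefficients with respect to the normal words have a pole at $q^{1/2}$, and let $n\ge1$ be the highest order of such a pole. Multiply $Y$ by $(t-q^{1/2})^n$ and set $t=q^{1/2}$. This gives a nontrivial combination of normal words that vanishes in $\cP$, contrary to Lemma \ref{lem:emb}. So there is no pole, and setting $t=q^{1/2}$ in $Y$ gives \eqref{eq:SP}. The degree bound holds because $s_k$ has degree $k$. The same argument applies to $S'_k$.
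\end{proof}

\begin{proposition}\label{prop:aut}
The sums $S=\sum_kS_k$ and $S'=\sum_kS'_k$ are finite at each element. They are mutually inverse automorphisms of $\cP$, and of $\cF$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:sum}, for $X$ of weight $\lambda$ the sums are finite and
\begin{equation}\label{eq:gauss}
S(X)=q^{\lambda^2/2}Xw^\lambda,\qquad\qquad S'(X)=q^{-\lambda^2/2}Xw^{-\lambda}.
\end{equation}
So $S,S'$ are inverses. If $Y$ has weight $\mu$, then $w^\lambda Y=q^{\lambda\mu}Yw^\lambda$, and therefore $S(X)S(Y)=S(XY)$. Both maps preserve $\cF$ by Proposition \ref{prop:reg}.
\end{proof}

\section{Quotients of $\cF$ and their Lusztig automorphism}

Let $\cF^{(m)}$ be the set of elements of $\cF$ whose nonzero weight components all have weight in $\Omega_m$. Then $A\in\cF^{(0)}$, $B_j\in\cF^{(m_j)}$, $\cF^{(m)}\subseteq\cF^{(m+2)}$ and $\cF^{(r)}\cF^{(s)}\subseteq\cF^{(r+s)}$. The maps $P_{m+1}(x,y)$ and $S_k,S'_k$ $(k>m)$ vanish on $\cF^{(m)}$. In particular, $S$ acts on the generators as in \eqref{eq:Lgen}.

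\begin{theorem}\label{thm:gen}
Let $\cI$ be an ideal of $\cF$ generated by elements $R_\rho\in\cF^{(m_\rho)}$, where $0\le m_\rho<N$. Then all $S_k,S'_k$ act on $\cF/\cI$. Their sums $S,S'$ are mutually inverse automorphisms of $\cF/\cI$.
\end{theorem}
\begin{proof}
Adjoin the indices $\rho$ to $J$, to get algebras $\cF^+\subseteq\cP^+$ with new generators $B_\rho$ and $u_{\rho,\lambda}$. Consider two homomorphisms $\psi_0,\psi:\cP^+\to\cP$ that fix $\cP$. The first sends $u_{\rho,\lambda}$ to $0$, and the second sends it to the weight $\lambda$ component of $R_\rho$. Both fix $w$ and preserve weights, so both commute with $S_k,S'_k$.

Let $\cI^+$ be the ideal of $\cF^+$ generated by the $B_\rho$. Since $\cF^+/\cI^+=\cF$, we have $\cI^+=\cF^+\cap\ker\psi_0$. By Proposition \ref{prop:reg} for $\cF^+$, it follows that $\cI^+$ is invariant under $S_k,S'_k$. The map $\psi$ sends $\cF^+$ onto $\cF$ and $B_\rho$ to $R_\rho$. Hence $\cI=\psi(\cI^+)$ is invariant too. Now apply Proposition \ref{prop:aut}.
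\end{proof}

For $N=\infty$, the $A$-standard algebras of \cite{T} are the quotients of the algebras $\cF$ with all $m_j$ even. Every ideal of such an $\cF$ satisfies the hypothesis above. So Theorem \ref{thm:gen} contains \cite[Theorem 5.4]{T}.

Call $\cF/\cI$ {\it torsion-free} whenever $Xf(A)\ne0$ for all nonzero $X\in\cF/\cI$ and all nonzero polynomials $f$. For such a quotient, the expansion holds as soon as the endomorphism exists.

\begin{proposition}\label{prop:tf}
Suppose that $\cF/\cI$ is torsion-free and that $S$ acts on it. Then all $S_k,S'_k$ act on it. For $X\in\cF/\cI$ and $0\ne n\in\mathbb Z$, we have $S^n(X)=X$ if and only if $S_k(X)=0$ for all $k\ge1$. For $N=\infty$ this holds if and only if $AX=XA$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:emb}, the $\F(w)$-vector space $V=\cF\otimes_{\F[A]}\F(w)$ is the direct sum of its weight spaces. Let $\cI'$ be the subspace spanned by $\cI$. Torsion-freeness gives $\cI=\cF\cap\cI'$. By \eqref{eq:gauss}, $S$ acts on the weight spaces by distinct scalars, so $\cI'$ is graded by weight. Hence $\cI'$ and $\cI$ are invariant under $S_k,S'_k$.

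In $V/\cI'$, equation \eqref{eq:gauss} shows that $S^n(X)=X$ if and only if $X$ has weight $0$. In that case $S_k(X)=0$ for $k\ge1$. Conversely, suppose that $S_k(X)=0$ for $k\ge1$. Then $S(X)=S_0(X)$ is the even part of $X$. Since $S$ is injective and preserves parity, $X$ is even and $S(X)=X$. Finally, if $N=\infty$ then $\theta_\lambda\ne\theta_0$ for $\lambda\ne0$. So the kernel of $x-y$ is the weight $0$ space.
\end{proof}

\section{The defining relations of $\cO$}

We return to Definition \ref{def:O}. The algebra $\cO$ is the quotient of $\cF$ by the ideal generated by the $R_{jl}$ with $j\in J$ and $l\in I\setminus\{j\}$. If $m_j=0$, then $R_{j0}=-R_{0j}$ is already zero in $\cF$, and we discard it. For each remaining pair $(j,l)$ we have $M_{jl}\ge0$.

\begin{lemma}\label{lem:rel}
For each remaining pair $(j,l)$ we have $R_{jl}\in\cF^{(M_{jl})}$, and $S(R_{jl})$ has degree exactly $m_{jl}+2+M_{jl}$.
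\end{lemma}
\begin{proof}
Write $n=m_{jl}+1$, $m=m_j$ and $R=R_{jl}$. Give $\cP$ a second grading, in which $w$ and all $u_{i,\lambda}$ have degree $1$. An element of $\cF$ of degree $d$ involves only terms of degree at most $d$ in $\cP$.

We will show that $R\in\cF^{(M_{jl})}$, and that $R$ has a nonzero term of weight $M_{jl}$ and degree $n+1$. The first fact and Proposition \ref{prop:reg} show that $S(R)$ has degree at most $n+1+M_{jl}$. The second fact and \eqref{eq:gauss} then give equality.

Suppose $l\ne0$. Each word in $R$ has one factor $B_l$, and its number of factors $B_j$ lies in $\{n,n-2,\ldots\}$. So $R\in\cF^{(nm+m_l)}=\cF^{(M_{jl})}$. The term $u_{j,m}^nu_{l,m_l}$ has coefficient $1$.

Suppose $l=0$, so that $m\ge1$ and $M_{jl}=nm-2$. As before $R\in\cF^{(nm)}$. Write $\bar P_n=\sum_s\kappa_sx^{n-s}y^s$, formed with $q_j$. The part of $R$ with $n$ factors $B_j$ is $\sum_s\kappa_sB_j^{n-s}AB_j^s$. So the component of $R$ of weight $\pm nm$ is $u_{j,\pm m}^n$ times
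\[
\sum_{s=0}^n\kappa_s\theta_{\pm sm}=\bar P_n(1,q^{\pm m})\,w+\bar P_n(1,q^{\mp m})\,w^{-1}.
\]
This vanishes by Lemma \ref{lem:P}, since $q^m=q_j^{n-1}$. Hence $R\in\cF^{(nm-2)}$. The coefficient of $u_{j,m-2}u_{j,m}^{n-1}$ in $R$ is
\[
\sum_{s=0}^{n-1}\kappa_s\theta_{sm}+\kappa_n\theta_{nm-2}=(-1)^n(\theta_{nm-2}-\theta_{nm}).
\]
Here $w$ has a nonzero coefficient, because $N>m\ge1$.
\end{proof}

\section{The associated graded algebra of $\cO$}

To see that the bound $N>M$ is necessary, we must recognize nonzero elements of $\cO$. Let $\bar R_{ij}$ be the top-degree part of $R_{ij}$, written in letters $b_i$ $(i\in I)$. Let $\cU$ be the algebra with generators $b_i$ and the quantum Serre relations $\bar R_{ij}=0$. We show that $\cU$ is the associated graded algebra of $\cO$.

This is well known for generic $q$ \cite{Kolb}, and for $\cO_q$ see \cite{Tpos}. We give a proof that is valid for all $q$. The operators in it come from the star product model of the split $\imath$quantum group (see \cite{CKY}), and the recursion is the one used for root vectors in \cite{Z}.

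\begin{lemma}\label{lem:ASC}
Let $m\in\mathbb N$. Suppose that elements $a,\partial,b$ of an algebra satisfy $\partial a=q^2a\partial+1-q^2$ and $\partial b=q^{-m}b\partial$. Put $b^{[0]}=b$ and
\begin{equation}\label{eq:bk}
b^{[k+1]}=ab^{[k]}-q^{2k-m}b^{[k]}a .
\end{equation}
Then $\partial b^{[m+1]}=q^{m+2}b^{[m+1]}\partial$. Moreover, for $A=a+\partial$ we have $P_{m+1}(x,y)b=b^{[m+1]}$.
\end{lemma}
\begin{proof}
Put $\gamma_k=(1-q^{2k})(1-q^{2k-2-2m})$. Then $\gamma_0=\gamma_{m+1}=0$ and
\[
\gamma_{k+1}=q^2\gamma_k+(1-q^2)(1-q^{4k-2m}).
\]
Induction on $k$ gives $\partial b^{[k]}=q^{2k-m}b^{[k]}\partial+\gamma_kb^{[k-1]}$, which proves the first assertion. Together with \eqref{eq:bk}, it also gives $b^{[k]}=Q_k(x,y)b$, where $Q_0=1$ and
\[
Q_{k+1}=(x-q^{2k-m}y)Q_k-\gamma_kQ_{k-1}.
\]
It remains to show that $Q_{m+1}=P_{m+1}$. This is an identity over $\mathbb Z[q^{\pm1}]$, so we may take $q$ to be an indeterminate and $y=\theta_0$. The recursion is then that of the Al-Salam--Chihara polynomials with base $p=q^2$ and parameters $\alpha=q^{-m}w$, $\beta=q^{-m}w^{-1}$. By \cite[Section 14.8]{KLS},
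\[
Q_n=\alpha^{-n}\sum_{k=0}^n\frac{(p^{-n};p)_k\,(\alpha\beta p^k;p)_{n-k}\,p^k}{(p;p)_k}\prod_{s=0}^{k-1}(1-\alpha p^sx+\alpha^2p^{2s}),
\]
where $(c;p)_k=\prod_{s=0}^{k-1}(1-cp^s)$. Take $n=m+1$. Since $\alpha\beta=p^{-m}$, only the term $k=n$ survives. So the monic polynomial $Q_{m+1}$ has the roots $\theta_{2s-m}$ $(0\le s\le m)$. Now use Lemma \ref{lem:P}.
\end{proof}

\begin{proposition}\label{prop:gr}
Filter $\cO$ by word length. The natural surjection $\cU\to{\rm gr}\,\cO$ is an isomorphism.
\end{proposition}
\begin{proof}
Consider the free algebra on the $b_i$. Let $b_i$ act on it by left multiplication, and define operators $\partial_i$ by $\partial_i(1)=0$ and
\begin{equation}\label{eq:heis}
\partial_ib_j=q_i^{-m_{ij}}b_j\partial_i+\delta_{ij}(1-q_i^2).
\end{equation}
The relations \eqref{eq:heis} remain true if we exchange each $b_i$ with $\partial_i$ and invert each $q_i$.

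We claim that $\bar R_{ij}(b)$ commutes with every $\partial_l$ up to a nonzero scalar. This is clear for $l\ne i,j$, and for $l=i$ it follows from Lemma \ref{lem:ASC}. For $l=j$ the only other term that arises is
\[
(1-q_j^2)\,\bar P_{m_{ij}+1}(q_i^{-m_{ij}},1)\,b_i^{m_{ij}+1},
\]
with $\bar P_{m_{ij}+1}$ formed with $q_i$. It vanishes by Lemma \ref{lem:P}. This proves the claim, and shows that the $\partial_l$ induce operators on $\cU$.

By symmetry, $\bar R_{ij}(\partial)$ commutes with every $b_l$ up to a nonzero scalar. It kills $1$, so it is zero. Now substitute $B_i=b_i+\partial_i$. By Lemma \ref{lem:ASC} and its symmetric form, $R_{ij}$ becomes $\bar R_{ij}(b)+\bar R_{ij}(\partial)$, which is zero on $\cU$. So $\cU$ is an $\cO$-module.

Let $f$ be a noncommutative polynomial of degree $d$ that vanishes in $\cO$. Applying it to $1\in\cU$ gives zero. The degree $d$ component of the result is the degree $d$ part of $f$, evaluated in $\cU$. So that part vanishes in $\cU$, as required.
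\end{proof}

\section{The exceptional roots of unity}

Write $a=b_0$. Let $\bar\cF$ be the algebra with generators $a$, $b_j$ $(j\in J)$ and relations $\bar R_{0j}=0$. The normal words span $\bar\cF$, and they map to a basis of ${\rm gr}\,\cF$. So $\bar\cF={\rm gr}\,\cF$. On $\bar\cF$ we let $x,y$ denote left and right multiplication by $a$. The algebra $\bar\cF$ is graded by multidegree. For $X$ of degree $d_0$ in $a$ and $d_j$ in $b_j$, put $\mu(X)=2d_0-\sum_jd_jm_j$. Thus $\mu(\bar R_{jl})=-M_{jl}$.

Let $\cT$ be the free algebra on symbols $b_j^{[k]}$ $(j\in J,\ 0\le k\le m_j)$. Define an automorphism $\tau$ and a $\tau$-derivation $E$ of $\cT$ by
\[
\tau(b_j^{[k]})=q^{2k-m_j}b_j^{[k]},\qquad E(b_j^{[k]})=b_j^{[k+1]},\qquad\text{where } b_j^{[m_j+1]}=0 .
\]
Form the Ore extension of $\cT$ in which $aX=\tau(X)a+E(X)$. Writing $b_j=b_j^{[0]}$ and eliminating the other symbols by \eqref{eq:bk}, we obtain the presentation of $\bar\cF$. Hence
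\begin{equation}\label{eq:ore}
\bar\cF=\bigoplus_{n\in\mathbb N}\cT a^n .
\end{equation}
For multihomogeneous $X\in\cT$ we have
\begin{equation}\label{eq:Ek}
E^k(X)=\prod_{s=0}^{k-1}\bigl(x-q^{\mu(X)+2s}y\bigr)X .
\end{equation}

\begin{lemma}\label{lem:U}
Each $\bar R_{jl}$ with $j\in J$ lies in $\cT$. Let $\mathcal J$ be the ideal of $\cT$ generated by all $E^k(\bar R_{jl})$ with $k\in\mathbb N$. Then $\cU=\bigoplus_n(\cT/\mathcal J)a^n$, and $\cO$ is torsion-free.
\end{lemma}
\begin{proof}
The first assertion is clear for $l\ne0$. Let $l=0$ and $n=m_{j0}+1$. Modulo $\cT$ we have $ab_j^s\equiv q^{-sm_j}b_j^sa$. So $\bar R_{j0}\equiv\bar P_n(1,q^{-m_j})\,b_j^na$, with $\bar P_n$ formed with $q_j$. This vanishes as in the proof of Lemma \ref{lem:rel}.

The ideal $\mathcal J$ is invariant under $\tau$ and $E$. So $\bigoplus_n\mathcal Ja^n$ is the ideal of $\bar\cF$ generated by the $\bar R_{jl}$, which gives the description of $\cU$. In particular, right multiplication by $a$ is injective on $\cU$. Taking leading terms and using Proposition \ref{prop:gr}, we see that $\cO$ is torsion-free.
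\end{proof}

\begin{lemma}\label{lem:EN}
If $N<\infty$, then $E^N=0$ on $\cT$.
\end{lemma}
\begin{proof}
By \eqref{eq:Ek} we have $E^N(X)=a^NX-\tau^N(X)a^N$, so $E^N$ is a $\tau^N$-derivation. It kills the generators of $\cT$, because $N>m_j$.
\end{proof}

By Proposition \ref{prop:reg}, $S_k$ induces a map $\bar S_k$ of degree $k$ on $\bar\cF$.

\begin{lemma}\label{lem:div}
Let $X\in\cT$ be multihomogeneous with $\mu(X)=-k<0$. Then $\bar S_k(X)$ lies in $\cT$ and has the multidegree of $a^kX$.
\end{lemma}
\begin{proof}
We may assume that $X$ is a monomial in the $b_j^{[r]}$. It has parity $k$. Let $\Lambda$ be the localization of $\F[t]$ at $t=q^{1/2}$, and form $\bar\cF$ over $\Lambda$ with $t$ in place of $q^{1/2}$. The normal words are a $\Lambda$-basis, since they span and are independent over $\F(t)$. Also \eqref{eq:ore} holds over $\Lambda$.

Over $\F(t)$, Lemma \ref{lem:P} and \eqref{eq:Ek} give $\bar S_k(X)=t^kE^k(X)/\{k\}!$. This has the stated multidegree and lies in the summand $n=0$ of \eqref{eq:ore}. By Proposition \ref{prop:reg} it is defined over $\Lambda$. So both properties persist at $t=q^{1/2}$.
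\end{proof}

\begin{proposition}\label{prop:fail}
If $N\le M_{jl}$, then the image of $S(R_{jl})$ in $\cO$ is nonzero.
\end{proposition}
\begin{proof}
Put $h=M_{jl}$ and $Y=\bar S_h(\bar R_{jl})$. By Lemma \ref{lem:rel}, $Y$ is the leading term of $S(R_{jl})$ in $\bar\cF$, and $Y\ne0$. By Lemma \ref{lem:div}, $Y$ lies in $\cT$ and has the multidegree of $a^h\bar R_{jl}$. In view of Proposition \ref{prop:gr} and Lemma \ref{lem:U}, it suffices to show that $\mathcal J$ is zero in this multidegree.

So consider an element
\[
Z=X_1\,E^k(\bar R_{j'l'})\,X_2
\]
of this multidegree. Here $X_1,X_2$ are monomials in the generators of $\cT$, and $(j',l')$ is one of the remaining pairs from Section 6. We show that $Z=0$.

Suppose first that $l=0$ or $l'\ne0$. Compare the degrees in the $b_i$ with $i\in J$. We find that either $(j',l')=(j,l)$, or else $(j',l')=(l,j)$ and $m_{lj}=m_{jl}=0$. In both cases $\bar R_{j'l'}=\pm\bar R_{jl}$. Hence $X_1=X_2=1$ and $k=h\ge N$. So $Z=0$ by Lemma \ref{lem:EN}.

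Suppose now that $l\ne0$ and $l'=0$. A nonzero element of $\cT$ of degree $d_i$ in $b_i$ $(i\in J)$ has degree at most $\sum_id_im_i$ in $a$. The multidegree of $Y$ attains this bound. If $Z\ne0$, then each of its three factors must attain the bound as well. For the middle factor this says that $k+1=(m_{j'0}+1)m_{j'}$, that is, $k=M_{j'0}+1$. Then \eqref{eq:Ek} gives $E^k(\bar R_{j'0})=\bar P_k(x,y)\bar R_{j'0}$. This is the top-degree part of $P_k(x,y)R_{j'0}$, which is zero in $\cF$ because $R_{j'0}\in\cF^{(k-1)}$. So $Z=0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(iii)$\Rightarrow$(ii). Use Lemma \ref{lem:rel} and Theorem \ref{thm:gen}.

(ii)$\Rightarrow$(i). By Proposition \ref{prop:aut}, the maps $S,S'$ induce mutually inverse automorphisms of $\cO$, and $S$ satisfies \eqref{eq:Lgen}. This also proves the assertions about \eqref{eq:main}.

(i)$\Rightarrow$(iii). Let $\varphi:\cF\to\cO$ be the quotient map. The homomorphisms $\varphi S$ and $L\varphi$ agree on the generators, so they are equal. Hence $\varphi(S(R_{jl}))=0$ for all $j,l$. By Proposition \ref{prop:fail}, $N>M$.
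\end{proof}

Corollary \ref{cor:fix} now follows from Proposition \ref{prop:tf} and Lemma \ref{lem:U}.

\section{A factorization of $L$ at a root of unity}

In this section $N<\infty$, and $\mathcal A=\cF/\cI$ is as in Theorem \ref{thm:gen}. For instance, $\mathcal A$ may be $\cO$ with $N>M$. We give a formula for $S$ that does not pass through an indeterminate $q$. The new ingredient is an analogue of the derivations of De Concini and Kac \cite{DK}. Put $W=w^N$, and let $T_N$ be the polynomial such that $T_N(w+w^{-1})=W+W^{-1}$.

\begin{lemma}\label{lem:G}
For $0\le m<N$ there is a unique $G_m\in\F[x,y]$ such that
\[
G_m(x,\theta_0)=(W-W^{-1})\sum_{\lambda\in\Omega_m}\lambda\prod_{\mu\in\Omega_m\setminus\{\lambda\}}\frac{x-\theta_\mu}{\theta_\lambda-\theta_\mu}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:theta}, $\theta_\lambda-\theta_\mu$ is a unit of $\F[w^{\pm1}]$ times $w^2-q^{-\lambda-\mu}$. For fixed $\lambda$, the scalars $q^{-\lambda-\mu}$ are distinct $N$th roots of unity. So the product of the denominators divides $W-W^{-1}$, and the right side lies in $\F[w^{\pm1}][x]$. It is invariant under $w\mapsto w^{-1}$, which sends $\theta_\lambda$ to $\theta_{-\lambda}$. Its coefficients are therefore polynomials in $\theta_0$.
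\end{proof}

\begin{lemma}\label{lem:D}
There is a unique linear map $D$ on $\mathcal A$ such that $D(A)=0$, $D(B_j)=G_{m_j}(x,y)B_j$ and
\[
D(XY)=q^{N\varepsilon}D(X)Y+XD(Y)\qquad\text{for $Y$ of parity $\varepsilon$.}
\]
\end{lemma}
\begin{proof}
On $\cP$ put $D(X)=\lambda X(W-W^{-1})$ for $X$ of weight $\lambda$. The product rule holds because $q^N=\pm1$. By \eqref{eq:diag}, $D$ agrees with $G_m(x,y)$ on $\cF^{(m)}$ for $m<N$. So $D$ sends the generators of $\cF$ into $\cF$, and the generators of $\cI$ into $\cI$. By the product rule it acts on $\mathcal A$. Uniqueness is clear.
\end{proof}

For $\cO_q$ every element is even, so $D$ is an ordinary derivation. Let $H^+(x,y)$ be the sum of the polynomials $s_k$ with $0\le k<N$ and $N-k$ odd. Let $H^-(x,y)$ be the corresponding sum of the $s'_k$. Put $T=T_N(y)$, and in characteristic zero define
\[
\Phi^\pm(\delta)=1+\sum_{n=1}^\infty\frac{\delta\,(\delta\pm nT)}{(2n)!}\prod_{r=1}^{n-1}\bigl(\delta^2-r^2(T^2-4)\bigr).
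\]
The maps $x,y,D,S$ are right $\F[A]$-linear. So they extend to the space $\mathcal A\otimes_{\F[A]}\F[w^{\pm1}]=\mathcal A\oplus\mathcal Aw$, on which $w$ acts from the right.

\begin{theorem}\label{thm:root}
Assume that $\F$ has characteristic zero.
\begin{enumerate}
\item[\rm(i)] On the elements of $\mathcal A$ of parity $N-1$,
\[
S^{\pm1}=H^\pm(x,y)\;\Phi^\pm\!\left(\frac{D-G_{N-1}(x,y)}{2N}\right).
\]
\item[\rm(ii)] On the elements of $\mathcal A$ of parity $N$, with $y'=q^{-1}w+qw^{-1}$,
\[
S^{\pm1}=(q^{1/2}w^{-1})^{\pm1}H^\pm(x,y')\;\Phi^\pm\!\left(\frac{D+W-W^{-1}-q^NG_{N-1}(x,y')}{2N}\right).
\]
\end{enumerate}
In both cases the series terminates at each element.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:emb}, $\cF\otimes_{\F[A]}\F[w^{\pm1}]$ embeds in $\cP$. So it suffices to compare the two sides on the weight $\lambda$ space of $\cP$. There each operator is right multiplication by a Laurent polynomial in $w$.

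Suppose that $\delta=\nu(W-W^{-1})$ with $\nu\in\mathbb Z$. We have $T^2-4=(W-W^{-1})^2$ and $\delta\pm nT=(\nu\pm n)W-(\nu\mp n)W^{-1}$. So the $n$th term of $\Phi^\pm(\delta)$ is $\sigma_{2n}(2\nu,W^{\pm1})$, computed with $1$ in place of $q^{1/2}$. By Proposition \ref{prop:sum} the series terminates, and $\Phi^\pm(\delta)=W^{\pm2\nu}$.

(i) Write $\lambda=\lambda_0+2N\nu$ with $\lambda_0\in\Omega_{N-1}$. Then $\theta_\lambda=\theta_{\lambda_0}$, so $G_{N-1}(x,y)$ acts as $\lambda_0(W-W^{-1})$. Hence the argument of $\Phi^\pm$ is $\nu(W-W^{-1})$. By Lemma \ref{lem:eig} and Proposition \ref{prop:sum}, $H^\pm(x,y)$ acts as $(q^{\lambda_0^2/2}w^{\lambda_0})^{\pm1}$. Since $q^{2N}=1$, the product is $(q^{\lambda^2/2}w^\lambda)^{\pm1}$. This agrees with \eqref{eq:gauss}.

(ii) Put $w'=q^{-1}w$. Then $\theta_\lambda=q^{\lambda+1}w'+q^{-\lambda-1}(w')^{-1}$, $y'=w'+(w')^{-1}$ and $(w')^N=q^NW$. Write $\lambda+1=\lambda_0+2N\nu$ with $\lambda_0\in\Omega_{N-1}$, and argue as in (i) with $w'$ in place of $w$. The argument of $\Phi^\pm$ is again $\nu(W-W^{-1})$, and $H^\pm(x,y')\,\Phi^\pm$ acts as
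\[
\bigl(q^{(\lambda+1)^2/2}(w')^{\lambda+1}\bigr)^{\pm1}=\bigl(q^{-1/2}w\cdot q^{\lambda^2/2}w^\lambda\bigr)^{\pm1}.\qedhere
\]
\end{proof}

Our last example shows that at a root of unity, the ordinary quantum adjoints alone cannot express $L$.

\begin{example}\label{ex:fail}
Let $5\le N<\infty$ and $X=T_N(B)\in\cO_q$. Then $X$ commutes with $A$, but $L(X)\ne f(x,y)X$ for every $f\in\F[x,y]$. In particular $L(X)\neq X$.
\end{example}
\begin{proof}
The polynomial $T_N(x)-T_N(\theta_0)$ vanishes at the distinct points $\theta_0,\theta_{\pm2}$. So $P_3$ divides $T_N(x)-T_N(y)$, and the second defining relation of $\cO_q$ gives $XA=AX$. Thus $f(x,y)X=Xf(A,A)$.

Consider the quantum torus with invertible generators $w,u$ and relation $wu=q^2uw$. Map $\cP$ to it by $w\mapsto w$, $u_{1,\pm2}\mapsto u^{\pm1}$ and $u_{1,0}\mapsto0$. Then $B\mapsto u+u^{-1}$. By the symmetry between $w$ and $u$, this map kills $R_{10}$, so it induces a map on $\cO_q$. The element $Xf(A,A)$ maps to $(u^N+u^{-N})f(\theta_0,\theta_0)$. By \eqref{eq:gauss}, $L(X)$ maps to $u^NW^2+u^{-N}W^{-2}$. These two images are different.
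\end{proof}

\end{document}
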